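\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\title{\bf A Short Proof of the Limit Formulas for Besov Seminorms and Nonlocal Perimeters in the Dunkl Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\d{\textup{d}}
\def\1{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of the dimension-free Maz'ya--Shaposhnikova formula of H. Li and B. Wu for the Dunkl heat semigroup. The idea is to order the two variables of the double integral by the size of the function. This gives an explicit error bound for all $1\leq p<\infty$ at once, and the formula follows from one application of dominated convergence. The function is never truncated or approximated. With a scaling argument, we also obtain both of their theorems on relative nonlocal perimeters, for every measurable reference set $\Omega$ of finite measure. In particular, their converse theorem holds without reflection invariance or boundary regularity of $\Omega$.
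\end{abstract}

\section{Introduction and main results}\label{sec-intro}
For $p\in[1,\infty)$ and $s\in(0,1)$, the Gagliardo seminorm of a function $f$ on the Euclidean space $\R^n$ is
$$[f]_{{\rm W}^{s,p}}=\bigg(\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+ps}}\,\d y\d x\bigg)^{1/p}.$$
Its behavior as $s\to1^-$ was described by J. Bourgain, H. Brezis and P. Mironescu \cite{BBM}. At the other endpoint, V. Maz'ya and T. Shaposhnikova \cite[Theorem 3]{MS} showed that
\begin{equation}\label{MS}
\lim_{s\to0^+}s[f]_{{\rm W}^{s,p}}^p=\frac{2}{p}\,\omega_{n-1}\|f\|_{{\rm L}^p}^p
\end{equation}
whenever $f\in{\rm L}^p(\R^n)$ has a finite seminorm of some positive order. Here $\omega_{n-1}$ is the area of the unit sphere. Identities of this kind are called MS formulas below.

The counterpart for sets concerns the $s$-perimeter of a set $E$ in a domain $\Omega$, a notion due to L. Caffarelli, J.-M. Roquejoffre and O. Savin \cite{CRS}. For bounded $C^{1,\alpha}$ domains, S. Dipierro, A. Figalli, G. Palatucci and E. Valdinoci \cite{DFPV} expressed its renormalized limit as $s\to0^+$ through the density of $E$ at infinity. For bounded Lipschitz domains, their result has been extended to manifolds in \cite{CG} and from sets to functions in \cite{DFP}.

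The dimension disappears from \eqref{MS} when the seminorm is written in terms of the heat semigroup, a point of view developed by F. Buseghin, N. Garofalo and G. Tralli \cite{BGT}. H. Li and B. Wu \cite{LW} proved both limit formulas in this form for the Dunkl heat semigroup. Their proof of the MS formula treats $p=1$ and $p>1$ separately, using exhaustion by compact sets in the first case and approximation by simple functions in the second.

The simplest earlier route that we know of is that of A. Pinamonti \cite{Pin}, whose decoupling theorem and Abelian principle apply to a class of kernels containing the Dunkl heat kernel. That argument covers all $p$ together. It truncates the function in height and in support, computes the limit for the truncations, proves a uniform stability estimate in ${\rm L}^p$, and removes the truncation in a second limit \cite[Lemmas 2.2 and 2.6, Proposition 2.7, Theorem 2.8]{Pin}. A similar scheme is used on metric measure spaces in \cite{GYZ}. The proof in \cite[Theorem 2.2]{HPXZ} needs no approximation, but it cuts the product space into three regions that depend on a radius, and this radius again calls for a second limit.

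In this note, we replace these steps by one inequality, which holds for every function in ${\rm L}^p$ and involves no auxiliary parameter.

\subsection{Main results}\label{sec-main}
We write $(P_t^\kappa)_{t>0}$ for the Dunkl heat semigroup, $\mu_\kappa$ for its reference measure, $G$ for the reflection group, and $B_d(x,r)$ for the balls of the orbit pseudo-metric. These objects are recalled in Section \ref{sec-dunkl}. The definitions below are those of \cite{LW}.

\begin{definition}\label{def-besov}
For $p\in[1,\infty)$ and $s>0$, put
$${\rm N}^\kappa_{s,p}(f)=\bigg(\int_0^\infty t^{-(1+\frac{ps}{2})}\int_{\R^n}P_t^\kappa(|f-f(x)|^p)(x)\,\mu_\kappa(\d x)\d t\bigg)^{1/p}.$$
The Besov space ${\rm B}^\kappa_{s,p}(\R^n)$ consists of all $f\in{\rm L}^p(\mu_\kappa)$ with ${\rm N}^\kappa_{s,p}(f)<\infty$.
\end{definition}

The first theorem is \cite[Theorem 1.2]{LW}, supplemented by an error bound. We abbreviate $\|\cdot\|_{{\rm L}^p(\mu_\kappa)}$ to $\|\cdot\|_p$, and $M$ is the explicit constant in \eqref{q-prop}.

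\begin{theorem}\label{thm-MS}
Let $p\in[1,\infty)$, and let $f\in{\rm B}^\kappa_{s_0,p}(\R^n)$ for some $s_0>0$. Then
\begin{equation}\label{MS-dunkl}
\lim_{s\to0^+}s{\rm N}^\kappa_{s,p}(f)^p=\frac4p\|f\|_p^p.
\end{equation}
More precisely, for $0<s\leq s_0$ and $\delta_s:=(Mps/2)^{1/p}\|f\|_p$,
\begin{equation}\label{MS-error}
\Big|s{\rm N}^\kappa_{s,p}(f)^p-\frac4p\|f\|_p^p\Big|
\leq s{\rm N}^\kappa_{s_0,p}(f)^p+2^{p+2}\int_{\R^n}|f|^{p-1}\min\{|f|,\delta_s\}\,\d\mu_\kappa.
\end{equation}
\end{theorem}

\begin{remark}
(i) The ingredients of the proof have precedents. The time integral is cut at $t=1$ as in \cite{BGT,LW}. The pointwise inequality \eqref{pointwise} is of Brezis--Lieb type \cite{BL}, and its symmetrized form appears in the proof of \cite[Lemma 3.3]{LW}. Symmetry is used in \cite{MS,HPXZ} to order the points $x,y$ by their distance from a base point. We order them by the values of $|f|$ instead. This supplies the integrable majorant $|f|^p$ in \eqref{MS-error}, which is what makes approximation unnecessary.

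(ii) Only properties (H1) and (H2) of Section \ref{sec-dunkl} enter the proof. Hence Theorem \ref{thm-MS} holds for any jointly measurable kernel with these properties on a $\sigma$-finite measure space, with no metric or topology. The results of \cite{Pin} are more general in other respects: for instance, they allow kernels that are neither symmetric nor conservative.
\end{remark}

We next consider sets. For $s>0$ and disjoint measurable $A,B\subset\R^n$, write
$$L_s^\kappa(A,B)=\int_0^\infty t^{-(1+s)}\int_AP_t^\kappa\1_B\,\d\mu_\kappa\,\d t.$$

\begin{definition}\label{def-per}
For $s\in(0,1/2)$ and measurable $E,\Omega\subset\R^n$, the quantity
$${\rm Per}_s^\kappa(E,\Omega)=2\big[L_s^\kappa(E\cap\Omega,E^c\cap\Omega)+L_s^\kappa(E\cap\Omega,E^c\cap\Omega^c)+L_s^\kappa(E\cap\Omega^c,E^c\cap\Omega)\big]$$
is called the $s$-D-perimeter of $E$ relative to $\Omega$.
\end{definition}

The size of $E$ at infinity is measured by
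$$\Lambda_E^\kappa(x,r,s)=\int_1^\infty P_t^\kappa\1_{E\setminus B_d(x,r)}(x)\,\frac{\d t}{t^{1+s}},\qquad
\Xi_E^\kappa=\lim_{s\to0^+}s\Lambda_E^\kappa(x,r,s).$$
Neither the existence nor the value of this limit depends on $(x,r)\in\R^n\times(0,\infty)$; see \eqref{Lambda-theta}. The second theorem contains both \cite[Theorem 1.6]{LW} and its converse \cite[Theorem 1.8]{LW}.

\begin{theorem}\label{thm-per}
Let $E,\Omega\subset\R^n$ be measurable, with $\mu_\kappa(\Omega)<\infty$ and ${\rm Per}^\kappa_{s_0}(E,\Omega)<\infty$ for some $s_0\in(0,1/2)$. Then, for each $x\in\R^n$ and $r>0$, as $s\to0^+$,
\begin{equation}\label{per-expansion}
\frac s2{\rm Per}_s^\kappa(E,\Omega)=\mu_\kappa(E\cap\Omega)+\big[\mu_\kappa(E^c\cap\Omega)-\mu_\kappa(E\cap\Omega)\big]\,s\Lambda_E^\kappa(x,r,s)+o(1).
\end{equation}
This has the following consequences.
\begin{itemize}
\item[(a)] If $\Xi_E^\kappa$ exists, then $\Xi^\kappa_{E^c}=1-\Xi_E^\kappa\in[0,1]$ and
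$$\lim_{s\to0^+}s{\rm Per}_s^\kappa(E,\Omega)=2\Xi_{E^c}^\kappa\,\mu_\kappa(E\cap\Omega)+2\Xi_E^\kappa\,\mu_\kappa(E^c\cap\Omega).$$
\item[(b)] If $\mu_\kappa(E\cap\Omega)=\mu_\kappa(E^c\cap\Omega)$, then $s{\rm Per}_s^\kappa(E,\Omega)\to2\mu_\kappa(E\cap\Omega)$, whether or not $\Xi_E^\kappa$ exists.
\item[(c)] If $\mu_\kappa(E\cap\Omega)\neq\mu_\kappa(E^c\cap\Omega)$, then $s{\rm Per}_s^\kappa(E,\Omega)$ converges exactly when $\Xi_E^\kappa$ exists, and then
$$\Xi_E^\kappa=\frac{\lim_{s\to0^+}s{\rm Per}_s^\kappa(E,\Omega)-2\mu_\kappa(E\cap\Omega)}{2[\mu_\kappa(E^c\cap\Omega)-\mu_\kappa(E\cap\Omega)]}.$$
\end{itemize}
\end{theorem}

\begin{remark}
(i) In \cite{LW}, the set $\Omega$ is open and bounded. For (b) and (c), it is also assumed to be $G$-invariant, with a power bound on the measure of its inner boundary layers. These two assumptions serve to make ${\rm Per}^\kappa_s(E\cap\Omega,\Omega)$ finite, so that it can be subtracted from ${\rm Per}^\kappa_s(E,\Omega)$. We discard the times $t<1$ first, after which all terms are finite and this auxiliary perimeter is not needed.

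(ii) As in \cite{LW}, we compare the heat flow started at $x$ with the one started at the origin. There the comparison rests on Gaussian and Lipschitz estimates for the kernel and on volume doubling. Here it follows from scaling and continuity.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec-pre} lists the facts we quote about the Dunkl heat kernel and introduces its time average. Theorem \ref{thm-MS} is proved in Section \ref{sec-MS}, where Proposition \ref{prop-key} is the main step. Theorem \ref{thm-per} is proved in Section \ref{sec-per}, which is independent of Section \ref{sec-MS}.

\subsection{Notation}
\begin{itemize}
\item $\1_A$ and $A^c$ are the indicator function and the complement of $A\subset\R^n$.
\item $\iint F$ stands for the integral of $F$ over $\R^n\times\R^n$ against $\mu_\kappa\times\mu_\kappa$.
\item $a^+=\max\{a,0\}$, and $|a|^{p-1}$ is read as $1$ when $p=1$.
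\end{itemize}

\section{Preparations}\label{sec-pre}
This section fixes the setting and removes the small times from both problems.

\subsection{Preliminaries on the Dunkl heat kernel}\label{sec-dunkl}
Fix a root system $\mathcal R\subset\R^n$, normalized by $|\alpha|^2=2$, and a positive subsystem $\mathcal R_+$. The reflections $r_\alpha x=x-\langle\alpha,x\rangle\alpha$ generate a finite group $G$. Given a $G$-invariant function $\kappa:\mathcal R\to[0,\infty)$, put
$$\mu_\kappa(\d x)=\prod_{\alpha\in\mathcal R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}\,\d x,\qquad
\lambda=\frac n2+\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)>0,$$
and $\mathfrak c_\kappa=\int_{\R^n}e^{-|x|^2/2}\,\mu_\kappa(\d x)$. Dilation by $\sqrt t$ multiplies $\mu_\kappa$ by $t^\lambda$. The orbit pseudo-metric is $d(x,y)=\min_{g\in G}|x-gy|$. Its balls $B_d(x,r)=\{y:\ d(x,y)<r\}$ are bounded, and so have finite measure.

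The Dunkl operators \cite{Dunkl} are
$$T_jf(x)=\partial_jf(x)+\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\alpha_j\frac{f(x)-f(r_\alpha x)}{\langle\alpha,x\rangle},\quad 1\leq j\leq n.$$
The Dunkl Laplacian $\sum_jT_j^2$ generates the semigroup $P_t^\kappa f(x)=\int_{\R^n} p_t^\kappa(x,y)f(y)\,\mu_\kappa(\d y)$, whose kernel was found by M. R\"osler \cite{Rosler1998}:
\begin{equation}\label{heat-kernel}
p_t^\kappa(x,y)=\frac{1}{\mathfrak c_\kappa(2t)^\lambda}\,e^{-\frac{|x|^2+|y|^2}{4t}}\,\mathbf E_\kappa\Big(\frac{x}{\sqrt{2t}},\frac{y}{\sqrt{2t}}\Big).
\end{equation}
Here $\mathbf E_\kappa$ is the Dunkl kernel, a continuous symmetric function on $\R^n\times\R^n$. We use only the following properties, valid for all $t>0$ and $x,y\in\R^n$.
\begin{itemize}
\item[(H1)] $p_t^\kappa(x,y)=p_t^\kappa(y,x)$ and $\int_{\R^n}p_t^\kappa(x,z)\,\mu_\kappa(\d z)=1$.
\item[(H2)] $0\leq p_t^\kappa(x,y)\leq\mathfrak c_\kappa^{-1}(2t)^{-\lambda}$.
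\item[(H3)] $p_1^\kappa$ is continuous, and $p_t^\kappa(x,y)=t^{-\lambda}p_1^\kappa(x/\sqrt t,y/\sqrt t)$.
\end{itemize}
For \eqref{heat-kernel}, (H1) and (H2), see \cite[Section 4]{Rosler1998} or \cite[Section 4]{Rosler2003} (Definition 4.12 and Lemma 4.13 in the arXiv version). Property (H3) is read off from \eqref{heat-kernel}, notwithstanding the comment on scaling at the end of \cite[Appendix B]{LW}. It is needed only in Section \ref{sec-per}.

\subsection{The averaged kernel}
For $\sigma>0$, define
$$q_\sigma(x,y)=\sigma\int_1^\infty p_t^\kappa(x,y)\,\frac{\d t}{t^{1+\sigma}},\qquad
Q_\sigma f(x)=\int_{\R^n}q_\sigma(x,y)f(y)\,\mu_\kappa(\d y).$$
Since $\sigma t^{-(1+\sigma)}\d t$ is a probability measure on $(1,\infty)$, integrating (H1) and (H2) gives
\begin{equation}\label{q-prop}
q_\sigma(x,y)=q_\sigma(y,x),\quad Q_\sigma1=1,\quad 0\leq q_\sigma\leq M\sigma,\quad\mbox{where }M:=\frac{1}{2^\lambda\lambda\,\mathfrak c_\kappa}.
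\end{equation}
For measurable $F\geq0$ on $\R^n\times\R^n$, let $I_\sigma(F)=\int_0^\infty t^{-(1+\sigma)}\big(\iint Fp_t^\kappa\big)\,\d t$. By Tonelli's theorem, the times $t>1$ contribute exactly $\iint Fq_\sigma$ to $\sigma I_\sigma(F)$. For $t\leq1$ and $\sigma\leq\sigma_0$, we have $t^{-\sigma}\leq t^{-\sigma_0}$. Therefore
\begin{equation}\label{split}
\iint Fq_\sigma\leq\sigma I_\sigma(F)\leq\iint Fq_\sigma+\sigma I_{\sigma_0}(F),\quad0<\sigma\leq\sigma_0.
\end{equation}

\section{The dimension-free MS formula}\label{sec-MS}
In view of \eqref{split}, it remains to estimate the energy of $f$ against $q_\sigma$.

\begin{proposition}\label{prop-key}
Let $p\in[1,\infty)$, $f\in{\rm L}^p(\mu_\kappa)$ and $F(x,y)=|f(x)-f(y)|^p$. For every $\sigma>0$,
$$\bigg|\iint Fq_\sigma-2\|f\|_p^p\bigg|\leq p2^{p+1}\int_{\R^n}|f|^{p-1}\min\big\{|f|,(M\sigma)^{1/p}\|f\|_p\big\}\,\d\mu_\kappa.$$
\end{proposition}

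\begin{proof}
If $|b|\leq|a|$, the mean value theorem for $u\mapsto u^p$ on $[0,2|a|]$ gives
\begin{equation}\label{pointwise}
\big||a-b|^p-|a|^p-|b|^p\big|\leq p(2|a|)^{p-1}|b|+|b|^p\leq p2^p|a|^{p-1}|b|.
\end{equation}
Put $D(x,y)=F(x,y)-|f(x)|^p-|f(y)|^p$. By \eqref{q-prop}, $\iint Fq_\sigma-2\|f\|_p^p=\iint Dq_\sigma$. The function $|D|q_\sigma$ is symmetric, so its integral is at most twice its integral over $\{|f(y)|\leq|f(x)|\}$. Hence, by \eqref{pointwise},
$$\iint|D|q_\sigma\leq p2^{p+1}\int_{\R^n}|f(x)|^{p-1}\bigg(\int_{\{y:\,|f(y)|\leq|f(x)|\}}|f(y)|\,q_\sigma(x,y)\,\mu_\kappa(\d y)\bigg)\mu_\kappa(\d x).$$
Since $q_\sigma(x,y)\mu_\kappa(\d y)$ is a probability measure, the inner integral is at most $|f(x)|$. By Jensen's inequality and \eqref{q-prop}, it is also at most $[Q_\sigma(|f|^p)(x)]^{1/p}\leq(M\sigma)^{1/p}\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MS}]
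With $F$ as above, ${\rm N}^\kappa_{s,p}(f)^p=I_{ps/2}(F)$. Apply \eqref{split} and Proposition \ref{prop-key} with $\sigma=ps/2$ and $\sigma_0=ps_0/2$, and multiply by $2/p$. The result is \eqref{MS-error}. The integrand in \eqref{MS-error} is bounded by $|f|^p$ and tends to $0$ pointwise as $s\to0^+$, so dominated convergence gives \eqref{MS-dunkl}.
\end{proof}

\section{Asymptotics of the $s$-D-perimeter}\label{sec-per}
Fix a measurable set $E\subset\R^n$, and put $\theta_s=Q_s\1_E(0)\in[0,1]$. The next lemma shows that moving the base point, or deleting a set of finite measure, changes $\theta_s$ only by $o(1)$. Its proof combines Scheff\'e's argument \cite{Scheffe} with the classical scaling approach to the heat equation at large times; see \cite{Vazquez}, and see \cite{Mukherjee} for large-time results in the Dunkl setting.

\begin{lemma}\label{lem-origin}
If $x\in\R^n$ and $K\subset\R^n$ is measurable with $\mu_\kappa(K)<\infty$, then
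$$\lim_{s\to0^+}\big[Q_s\1_{E\setminus K}(x)-\theta_s\big]=0.$$
\end{lemma}

\begin{proof}
By \eqref{q-prop}, $Q_s\1_K\leq Ms\,\mu_\kappa(K)$, so we may assume $K=\emptyset$. Each $p_1^\kappa(z,\cdot)$ is a probability density, whence
$$\rho(z):=\|p_1^\kappa(z,\cdot)-p_1^\kappa(0,\cdot)\|_1=2\int_{\R^n}\big(p_1^\kappa(0,y)-p_1^\kappa(z,y)\big)^+\mu_\kappa(\d y).$$
The last integrand is continuous in $z$ and bounded by $p_1^\kappa(0,y)$. Thus $\rho$ is continuous, with $\rho\leq2$ and $\rho(0)=0$. By (H3) and the homogeneity of $\mu_\kappa$, we have $\|p_t^\kappa(x,\cdot)-p_t^\kappa(0,\cdot)\|_1=\rho(x/\sqrt t)$. Substituting $u=t^{-s}$, we get
$$|Q_s\1_E(x)-\theta_s|\leq s\int_1^\infty\rho(x/\sqrt t)\,\frac{\d t}{t^{1+s}}=\int_0^1\rho\big(u^{1/(2s)}x\big)\,\d u,$$
which tends to $0$ by bounded convergence.
\end{proof}

The choice $K=B_d(x,r)$ yields
\begin{equation}\label{Lambda-theta}
s\Lambda_E^\kappa(x,r,s)=Q_s\1_{E\setminus B_d(x,r)}(x)=\theta_s+o(1).
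\end{equation}
So, whatever $x$ and $r$ are, $\Xi_E^\kappa$ exists exactly when $\theta_s$ converges, and the two limits agree. Since $Q_s\1_{E^c}(0)=1-\theta_s$, in that case $\Xi_{E^c}^\kappa=1-\Xi_E^\kappa\in[0,1]$.

\begin{proof}[Proof of Theorem \ref{thm-per}]
Let $A=E\cap\Omega$ and $B=E^c\cap\Omega$. Merging the first two terms of Definition \ref{def-per} and using the symmetry of $p_t^\kappa$ in the third, we have
$$\frac12{\rm Per}_s^\kappa(E,\Omega)=L_s^\kappa(A,E^c)+L_s^\kappa(B,E\setminus\Omega)=I_s\big(\1_{A\times E^c}+\1_{B\times(E\setminus\Omega)}\big).$$
This is finite for $s=s_0$, so \eqref{split} gives
$$\frac s2{\rm Per}_s^\kappa(E,\Omega)=\int_A(1-Q_s\1_E)\,\d\mu_\kappa+\int_BQ_s\1_{E\setminus\Omega}\,\d\mu_\kappa+O(s).$$
By Lemma \ref{lem-origin} with $K=\emptyset$ and $K=\Omega$, the functions $Q_s\1_E-\theta_s$ and $Q_s\1_{E\setminus\Omega}-\theta_s$ tend to $0$ pointwise. They take values in $[-1,1]$, and $A$ and $B$ have finite measure. By bounded convergence,
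$$\frac s2{\rm Per}_s^\kappa(E,\Omega)=(1-\theta_s)\mu_\kappa(A)+\theta_s\,\mu_\kappa(B)+o(1).$$
Together with \eqref{Lambda-theta}, this is \eqref{per-expansion}.

Assertion (a) follows by letting $s\to0^+$ in \eqref{per-expansion}. In case (b), the coefficient of $s\Lambda_E^\kappa(x,r,s)$ vanishes. In case (c), it does not, and solving \eqref{per-expansion} for $s\Lambda_E^\kappa(x,r,s)$ gives both the equivalence and the formula.
\end{proof}

\end{document}
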